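\documentclass[prl,twocolumn,aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Sharp Noise Scaling and Opposed Stability of Nonhyperbolic Chaotic Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local and global stability under noise can be opposed without bound. Among strongly dissipative maps of H\'enon and Holmes type there are pairs of nonhyperbolic attractors with equal size and equal escape threshold such that the first has an arbitrarily larger escape energy, while its deformation exceeds that of the second by a negative power of the noise level $\sigma$. For an energy ratio near $4/3$, both can be chosen to carry Sinai-Ruelle-Bowen measures. The proof rests on a bound $C\sigma^{1/D}$ for the deformation, with $D$ a Lyapunov dimension. The Holmes map attains this bound at tangency parameters. There the reciprocal information dimension is neither the scaling exponent nor a lower bound for it.
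\end{abstract}

\maketitle

Every physical attractor is exposed to noise, and its robustness can be judged in two ways. {\it Global stability} asks how hard it is to leave the basin of attraction. For weak Gaussian noise the answer is the escape energy $S$, the least action of an escaping path \cite{FW}. It has been computed for periodic attractors of maps \cite{Grassberger}, near crises \cite{Crisis}, and for nonhyperbolic chaotic attractors (NCAs), whose stable and unstable manifolds have tangencies \cite{KGescape}. For bounded noise the corresponding quantity is an escape threshold $\sigma_{esc}$, also studied under the name of intensity \cite{Intensity}.

{\it Local stability} asks how far noise of amplitude $\sigma$ can push a trajectory from the attractor. This distance $\delta_{max}$ is of order $\sigma$ in the hyperbolic case \cite{OYY}. Jaeger and Kantz \cite{JK} showed that kicks received at tangencies make it much larger. Schroer, Ott and Yorke \cite{SOY} predicted $\delta_{max}\sim\sigma^{1/D_1}$, with $D_1$ the information dimension (see also \cite{Kantz}). Later work has treated the stationary measures of noisy H\'enon maps \cite{BV} and the bifurcations of their supports \cite{LRT}, but we know of no proof of a scaling exponent for an NCA.

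Kraut and Grebogi \cite{KG} discovered numerically that the two notions can rank a pair of NCAs in opposite order, even when size and threshold agree. In their most pronounced example one attractor has about 3.6 times the escape energy of the other, and about ten times its $\delta_{max}$. They left the exact scaling exponent open and suggested that $1/D_1$ bounds it from below.

In this Letter we prove the opposition and show that neither ratio is bounded. We first obtain upper and lower power laws for $\delta_{max}$, which coincide for the Holmes map at tangency parameters (Theorem 1). We then evaluate $S$ and $\sigma_{esc}$ near a crisis and compare attractors (Theorem 2). Finally we show that the suggested lower bound fails.

We consider the maps
\begin{equation}
x_{n+1}=y_n+\xi_x,\qquad y_{n+1}=a\,x_n+p(y_n)+\xi_y,
\end{equation}
with $a>0$, and write $f$ for the noisefree map and $z=(x,y)$. Here $p=kp_*$ with $k<1$, and $p_*$ is of one of two types.

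(I) $p_*=y(1-y)(\nu+\beta y)$, where $1<\nu\le4$ and $\beta\ge0$ is fixed by $\max_{[0,1]}p_*=1$. We take $k$ close to 1. The choice $\nu=\beta=3\sqrt3/2$ gives an asymmetric attractor of the Holmes map, and $\nu=4$, $\beta=0$ gives the H\'enon map.

(II) $p_*=3y-y^3$, with $\sqrt3/2<k<1$. This is the Holmes map with linear coefficient $b=3k$ and one symmetric attractor. Dilations of the plane produce any positive cubic coefficient.

Let $v=p(y_c)$ be the local maximum of $p$. The core interval is $[v_-,v]$, with $v_-=p(v)$ for (I) and $v_-=-v$ for (II). Choose a slightly larger interval $J$ with $p(J)\subset{\rm int}\,J$. For (I) we require $p(\min J)>v_-$, and for (II) that $J$ be symmetric with $y^2<4k$ on it. For small $a$ the box $B=[-3,3]\times J$ is mapped into its interior. The attractor is the connected set $A=\bigcap_n f^n(B)$, and its basin consists of the points whose orbits enter $B$.

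Throughout, $p$ ranges over a compact set and $a$ is small enough for this set. Constants $C,c$ and $O(\cdot)$ are independent of $a$, whereas $C_a,c_a$ need not be. The constant $L\ge10$ bounds $\|Df\|$ and $|p''|$ on $|y|\le3$. It may be enlarged before $a$ is chosen.

We define $\delta_{max}(\sigma)$ as the supremum of the distance from $A$ over trajectories that start on $A$ and have kicks $|\xi|\le\sigma$. The threshold $\sigma_{esc}$ is the infimum of the $\sigma$ for which such a trajectory leaves the basin. The energy $S$ is the infimum of $\frac12\sum|\xi_n|^2$ over trajectories from $A$ that leave it. The size $E$ is the geometric mean of the horizontal and vertical extents of $A$ \cite{note}. As in \cite{KG}, we compare attractors only after equalizing $E$ and $\sigma_{esc}$.

We begin with local stability, which depends on the outer edge of $A$. Choose intervals $I_1\subset I_0$ in the core, with a common right end, such that $y_c\in{\rm int}\,I_0$, $p'<0$ on $I_1$, and $I_0\subset{\rm int}\,p(I_1)$. For (I) they exist because $p(v)<y_c$. For (II) take $I_0=[0.95,1.55]$ and $I_1=[1.2,1.55]$. The operator
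\[
\Phi\mapsto\bigl[(p+a\Phi)|_{I_1}\bigr]^{-1}
\]
on functions $\Phi:I_0\to I_1$ preserves suitable bounds on $\Phi'$ and $\Phi''$ and contracts the supremum norm by $O(a)$. Let $\Phi$ be its fixed point and $g=p+a\Phi$. The graph $x=\Phi(y)$ is mapped into itself by $f^{-1}$, so it lies in $A$.

This graph is an arc of the unstable manifold of a saddle fixed point $P$. For (II) this follows from $|p'|>1$ on $I_1$. For (I), $p_*$ has negative Schwarzian derivative, so it has only repelling cycles and is conjugate to the tent map \cite{MS}. Its decreasing inverse branch thus attracts $I_0$ to a hyperbolic fixed point, and this persists for $\Phi$. The image of the arc is
\[
\Gamma=\{(x,g(x)):x\in I_0\}\subset A .
\]

We say that $A$ has an {\it outer tangency of rate} $\chi>0$ if, at some $\zeta\in\Gamma$, the tangent vector of $\Gamma$ has bounded forward iterates, while $U_n=Df^n(\zeta)(0,1)$ obeys
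\[
|U_n|\ge L^{-n},\qquad |U_n|\ge c_ae^{\chi n}\quad(n\ge0).
\]
Put
\begin{equation}
\gamma(\chi)=\frac{\chi+|\ln a|}{2\chi+|\ln a|}.
\end{equation}
Then $1/\gamma(\chi)$ is the Kaplan-Yorke dimension of an orbit with largest Lyapunov exponent $\chi$.

{\bf Theorem 1.} {\it Let $a$ be small, and then $\sigma$ small.}

(a) {\it If $\chi>0$ and $\|Df^n\|\le C_ae^{\chi n}$ on $B$ for all $n$, then $\delta_{max}\le C_a\sigma^{\gamma(\chi)}$.}

(b) {\it If $A$ has an outer tangency of rate $\chi$, then $\delta_{max}\ge c_a\sigma^{\gamma(\chi)}$.}

(c) {\it For type} (II), {\it the hypothesis of} (a) {\it holds for every $k$ with $e^\chi=\lambda_0=(b+\sqrt{b^2+4a})/2$. There are infinitely many $k_*$ such that, for all small $a$, an outer tangency of the same rate occurs at a parameter $k(a)$ tending to $k_*$ as $a\to0$. At these parameters}
\begin{equation}
c_a\sigma^{\gamma(\ln\lambda_0)}\le\delta_{max}\le C_a\sigma^{\gamma(\ln\lambda_0)}.
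\label{exact}
\end{equation}

Part (b) makes the mechanism of \cite{JK,SOY} rigorous, using the stretching along the tangency orbit as advocated in \cite{KG}. Part (a) is harder, since it must control all noise sequences and all folds without assuming hyperbolicity. We need two lemmas.

Let $A_\sigma$ be the set of end points of trajectories that have an infinite past in $B$ and vertical kicks $|\eta_n|\le\sigma$. These compact sets decrease to $A_0=A$. They suffice for upper bounds, because replacing $x_n$ by $y_{n-1}$ moves a point by at most $\sigma$ and turns general kicks into vertical ones of size at most $2\sigma$.

{\bf Lemma 1.} {\it Let $0\le\sigma\le a$ and $z=(x,y)\in A_\sigma$.}

(a) {\it If $x\in I_0$, then $y\le g(x)+C\sigma$.}

(b) {\it If a path $H$ through $z$ reaches both vertical sides of $B$ or their extensions, and its height varies by $O(a)$, then ${\rm dist}(H,A)\le C\sigma$.}

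{\it Proof.} (a) For $y_n\in I_0$ put $e_n=y_{n-1}-\Phi(y_n)$. If $e_n>0$, then $y_{n-1}\in I_1$, since to the right of $I_1$ the values of $p$ lie below $I_0$ by a fixed margin. Now
\[
g(\Phi(y_n))=y_n=g(y_{n-1})+ae_{n-1}+\eta_{n-1},
\]
and $g'\le-c$ on $I_1$. Hence $e_n\le C(a\max(e_{n-1},0)+\sigma)$. Taking the supremum over the past gives $e_n\le C\sigma$. Thus $y_{n+1}-g(y_n)=ae_n+\eta_n\le C\sigma$.

(b) The connected set $A$ contains points of heights $v+O(a)$ and $v_-+O(a)$, on $\Gamma$ and on $f(\Gamma)$ or $-\Gamma$. So $H$ meets $A$ unless $y\ge v-O(a)$ or $y\le v_-+O(a)$.

In the first case $x$ is close to $y_c$. By (a), $z$ is either within $C\sigma$ of $\Gamma$ or below it. If it is below, $H$ crosses $\Gamma$, whose ends are lower than $v$ by a fixed amount.

For (II) the second case follows by symmetry. For (I) it forces the predecessor $z'$ of $z$ to have height $x=v+O(a)$. A displacement $(X,Y)$ from $z$ pulls back to the displacement
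\[
\bigl([Y-p(x+X)+p(x)]/a,\;X\bigr)
\]
from $z'$. Since $p'(v)\ne0$, the piece $|X|\le C'a$ of $H$ pulls back, for large $C'$, to a path that satisfies the hypotheses at $z'$. Apply the first case to it and map forward. $\square$

The second lemma is a quantitative form of the finite-time contracting directions of \cite{BC}. Consider a noisy trajectory $z_0,\dots,z_m$ in $B$, with $m\ge3$. Let $U_{n+1}=Df(z_n)U_n$, with $|U_0|=1$ and $|U_n|\ge L^{-n}$. Let $V_n$ solve the same recursion with $\det(V_0,U_0)=1$ and $V_m\perp U_m$. Since $\det Df=-a$, we have $|V_m|=a^m/|U_m|$. Put $q=aL^6$.

{\bf Lemma 2.} {\it For $|t|\le10$ and $|s|\le(aL^3)^m$, let $z_n+W_n$ be the trajectory with the same kicks and $W_m=tV_m+sU_m$. Then $|V_n|\le q^n$ and $|W_n|\le35q^n$ for $n\ge1$, and $W_0=t_0V_0+s_0U_0$ with}
\begin{equation}
\begin{split}
|t_0-t|&\le Cat^2+(Ca)^m,\\
|s_0-s|&\le Ca^2t^2+(Ca)^{2m}.
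\end{split}
\label{pull}
\end{equation}

{\it Proof.} Write $V_n=(-a)^nU_n^\perp/|U_n|^2+\theta_nU_n$, where $\perp$ is clockwise rotation by $\pi/2$. Then $\theta_m=0$. Projecting the recursion on $U_{n+1}$ shows that $\theta_{n+1}-\theta_n$ is independent of $m$, and
\begin{equation}
|\theta_{n+1}-\theta_n|\le\frac{La^n}{|U_n||U_{n+1}|}\le L^2(aL^2)^n .
\label{theta}
\end{equation}
Hence $|V_n|\le(aL)^n+2L^2(aL^3)^n\le q^n$ for $n\ge1$.

Write $W_n=t_nV_n+s_nU_n$. The nonlinear term in the step from $n-1$ to $n$ depends only on the $y$ component of $W_{n-1}$, which is the $x$ component of $W_n$. It is thus at most $L|W_n|^2$ if $|W_n|\le1$, and Cramer's rule gives
\[
\begin{split}
|t_n-t_{n-1}|&\le L|W_n|^2(L/a)^n,\\
|s_n-s_{n-1}|&\le L|W_n|^2L^{6n}.
\end{split}
\]
Put $\tau=|t|+(aL^{10})^m$ and $\varsigma=(aL^3)^m$. Assume for $n\le j\le m$ that
\[
|t_j|\le2\tau,\qquad |s_j|\le\tau(q/L)^j+2\varsigma ,
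\]
as is true for $n=m$. Then $|W_j|\le3\tau q^j+2\varsigma L^j\le35q^j$. Summing the increments yields
\[
\begin{split}
|t_{n-1}-t|&\le36L\tau^2(aL^{13})^n+16L(aL^9)^m,\\
|s_{n-1}-s|&\le36L\tau^2(a^2L^{18})^n+16L(a^2L^{14})^m .
\end{split}
\]
For small $a$ this restores the assumption at $j=n-1$. The case $n=1$ is Eq.~(\ref{pull}). $\square$

The $y$ component of $V_0$ equals the $x$ component of $V_1$, so it is $O(a)$.

{\it Proof of Theorem} 1(a). Put $\lambda=e^\chi$. We may assume $\lambda\le L$. Let $\delta$ be the largest distance of $A_\sigma$ from $A$, attained at the end $z_0$ of a trajectory $(z_n)_{n\le0}$. Then $\delta\to0$ with $\sigma$, and we may assume $\delta\ge\sigma$. Let $N$ be the least integer with $(a/\lambda)^N\le\delta/20$. It suffices to show
\begin{equation}
\delta\le C_a\sigma\lambda^N .
\label{goal}
\end{equation}
Indeed, this implies $(a/\lambda^2)^N\le C_a\sigma$, and inserting the resulting bound on $N$ in Eq.~(\ref{goal}) gives the claim. Note that $\delta\le C_aa^N$, so $\delta L^{8N}\to0$.

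Let $\Lambda_j=\|Df(z_{-1})\cdots Df(z_{-j})\|$. For $j\le3N$ this product differs by $O(j\sigma L^{2j})=o(1)$ from the one along the noisefree orbit of $z_{-j}$. Hence $\Lambda_j\le K\lambda^j$, with $K\ge1$ independent of $\sigma$. Let $m$ be the first index in $[N,3N]$ with
\begin{equation}
\Lambda_m\ge K\lambda^{2N-m},
\label{stop}
\end{equation}
or $m=3N$ if there is none. In either case $\Lambda_j\le K\lambda^{N-|j-N|}$ for $j<m$, so
\begin{equation}
\textstyle\sum_{j\le m}\Lambda_j\le C_a\lambda^N .
\label{sum}
\end{equation}

Suppose that no index satisfies Eq.~(\ref{stop}). Take a point of $A$ within $\delta$ of $z_{-3N}$ and follow its orbit for $3N$ steps. It stays within $C\delta L^{3N}$ of the trajectory, so linearization along the latter gives
\[
\delta\le K\lambda^{-N}\delta+C_a\lambda^N(\sigma+\delta^2L^{6N}).
\]
Both terms containing $\delta$ on the right are $o(\delta)$, and Eq.~(\ref{goal}) follows.

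Otherwise let $U_0$ be the unit vector at $z_{-m}$ that is stretched by $\Lambda_m$. Then $|U_n|\ge\Lambda_m/\Lambda_{m-n}\ge\lambda^{-n}$, so Lemma 2 applies to $z_{-m},\dots,z_0$. Here $V_0$ is the unit vector orthogonal to $U_0$, and it is horizontal up to $O(a)$. With $s=0$ and $|t|\le10$, the points $z_{-m}+W_0$ therefore form a path $H$ as in Lemma 1(b). Along it,
\[
|W_m|\le10a^m\lambda^{m-2N}\le10(a/\lambda)^N\le\delta/2 .
\]

By Lemma 1(b), some $\zeta\in A$ lies within $C\sigma$ of a point of $H$. For this point put $e_n=f^n(\zeta)-z_{n-m}-W_n$. Crudely $|e_n|\le C\sigma L^n$. Since $Df$ depends only on $y$, Lemma 2 gives
\[
|e_{n+1}-Df(z_{n-m})e_n|\le\sigma+Cq^{n+1}|e_n|+L|e_n|^2\le C\sigma .
\]
By Eq.~(\ref{sum}), $|e_m|\le C_a\sigma\lambda^N$. As $f^m(\zeta)\in A$, we have $\delta\le|W_m|+|e_m|$, which proves Eq.~(\ref{goal}). $\square$

{\it Proof of Theorem} 1(b). Apply Lemma 2, for large $m$, to the noisefree orbit of $\zeta=(x_0,g(x_0))$ with $U_0=(0,1)$. Then $V_0=(1,\theta_0)$. The vector
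\[
Df^m(\zeta)(1,g'(x_0))=V_m+(g'(x_0)-\theta_0)U_m
\]
stays bounded, so $\theta_0\to g'(x_0)$ as $m\to\infty$. By Eq.~(\ref{theta}), $|\theta_0-g'(x_0)|\le(Ca)^m$. In particular $x_0=y_c+O(a)$. Fix $\epsilon\in(0,1)$, independent of $a$, with $g''\le-\epsilon$ on $[x_0-2\epsilon,x_0+2\epsilon]\subset I_0$.

Put $\sigma_m=a^m/|U_m|^2$, which lies between $(a/L^2)^m$ and $(aL^2)^m$. Consider the rectangle
\[
f^m(\zeta)+tV_m+sU_m,\qquad |t|\le\epsilon,\quad\sigma_m\le s\le3\sigma_m .
\]
By Eq.~(\ref{pull}), the $m$th preimage of any of its points lies above $\Gamma$ by
\[
\begin{split}
h&=s_0+\theta_0t_0-g(x_0+t_0)+g(x_0)\\
&\ge s_0+\epsilon t_0^2/4-(Ca)^{2m}\ge s-(Ca)^{2m}>0,
\end{split}
\]
where $\epsilon t_0^2/4$ has absorbed the error $Ca^2t^2$. Lemma 1(a) with $\sigma=0$ shows that the rectangle misses $A$.

For its center, $h=2\sigma_m+O((Ca)^{2m})\le3\sigma_m$, so a single kick of this size leads from $A$ to the center. The half-sides are $\epsilon\sigma_m|U_m|$ and $\sigma_m|U_m|$. Hence $\delta_{max}(3\sigma_m)\ge\epsilon\sigma_m|U_m|$.

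Given $\sigma$, take the first $m$ with $3\sigma_m\le\sigma$. Since $\sigma_{m-1}\le L^2\sigma_m/a$, we get $\delta_{max}(\sigma)\ge c_a\sigma|U_m|$. The bound $|U_m|\ge c_ae^{\chi m}$ implies $\sigma\ge\sigma_m\ge c_a|U_m|^{-2-|\ln a|/\chi}$, that is, $|U_m|\ge c_a\sigma^{\gamma(\chi)-1}$. $\square$

To construct tangencies, let $Q$ be the interior fixed point of $p$ for (I) and the origin for (II). Call $k_*$ a {\it landing parameter} if, for some $n$, it is a simple root of $p^n(v)=Q$, and $p'\ne0$ along the orbit of $v$. An example for (II) is the root of $8k^4-6k^2=\sqrt3$, where $p(v)=-\sqrt3$.

{\bf Lemma 3.} {\it Given a landing parameter $k_*$, for each small $a$ there is $k(a)$, tending to $k_*$, at which $A$ has an outer tangency of rate $\ln|\lambda_Q|$. Here $\lambda_Q$ is the unstable eigenvalue of the saddle that continues $Q$. Given $\epsilon>0$, for all small $\omega$ some landing parameter satisfies $\omega\le1-k_*\le(1+\epsilon)\omega$.}

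{\it Proof.} The stable manifold of the saddle contains a graph $y=h(x)$, $|x|\le3$, which solves $p(h(x))+ax=h(h(x))$. As for $\Phi$, it is obtained by contraction, with height $Q+O(a)$ and slope $O(a)$. Pulling it back $n$ times along the orbit of $v$ gives a graph $h_n$ of height $Q_n+O(a)$, where $Q_n(k)$ is the corresponding preimage of $Q$. The continuous function
\[
k\mapsto\max_{I_0}(g-h_n)=v-Q_n+O(a)
\]
changes sign near $k_*$. At a zero, $\Gamma$ touches the stable manifold. The orbit of the contact point converges exponentially to the saddle, and $|p'|\ge c$ along it. The slopes $r_j$ of $U_j$ obey $r_{j+1}=p'(y_j)+a/r_j$, so they stay away from zero and converge exponentially to $\lambda_Q$. This gives both bounds on $|U_j|$, after enlarging $L$.

For the last claim, use the analytic linearizing coordinate $u_k$, with multiplier $\nu_k$, at the repelling fixed point $0$ of $p$ for (I), or $\sqrt{3+1/k}$ of $-p$ for (II). Let $u(k)$ be its value at $p(v)$ or $v$, respectively. This function has a simple zero at $k=1$. If $w_k$ continues a preimage of $Q$ in the linearizing domain, landing occurs when $\nu_k^nu(k)=u_k(w_k)$. For large $n$ this equation has a root with $1-k\sim{\rm const}\cdot u_1(w_1)\nu_1^{-n}$. The root is simple, since $u'/u$ is exponentially large in $n$ while the other logarithmic derivatives are $O(n)$. Finally, $p_*$ is conjugate to a tent or Chebyshev map, so the preimages of $Q$ are dense, and their orbits avoid the critical points. Finitely many of them therefore supply the required roots. $\square$

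{\it Proof of Theorem} 1(c). In view of Lemma 3, only the bound on $\|Df^n\|$ remains. We use Leonov's method of weighted norms \cite{Leonov}. Expansion verifies
\begin{multline}
b^2(4k-p^2)-p'^2(4k-y^2)\\
=b^2(1-k)y^2\bigl[(1+k)y^4-2(1+3k)y^2+1+9k\bigr].
\end{multline}
As a quadratic in $y^2$, the bracket has discriminant $-16k$, so it is positive. Put
\[
\begin{split}
|(X,Y)|_*^2&=(Y+aX/\lambda_0)^2+\epsilon^2(Y-\lambda_0X)^2,\\
\psi(z)&=e^{\epsilon x^2}/(4k-y^2),\\
G(z)&=\|Df(z)\|_*^2\,\psi(f(z))/\psi(z).
\end{split}
\]
This norm makes the eigenvectors at the origin orthogonal, so $G(0)=\lambda_0^2$. At $a=0$ we have $\|Df\|_*^2=p'^2+\epsilon^2b^2y^4$. For small $\epsilon$ the identity then gives $G\le b^2-c|z|^2$ on $B$.

Now $G$ is even in $z$, continuous in $(z,a)$, and smooth near $z=0$. For small $a$ the origin thus remains a nondegenerate maximum, and
\begin{equation}
G(z)<\lambda_0^2\qquad\text{for }z\in B\setminus\{0\}.
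\label{G}
\end{equation}
Multiplying along an orbit gives $\|Df^n\|\le C\lambda_0^n$. $\square$

We turn to global stability. Let $(\ell,r)=(0,1)$ for (I), and $r=-\ell=\sqrt{3+1/k}$ for (II). The distance from the crisis is $\Delta=r-v$, which has a simple zero at $k=1$. There the slopes of $p$ at $r$ and $\ell$ have moduli $(m_1,m_2)=(\nu+\beta,\nu)$ for (I) and $(9,9)$ for (II). Put $w_0=1$ and $w_j=1/(m_1m_2^{j-1})$. Such linearized sensitivities are familiar from the theory of noisy crises \cite{Crisis}.

{\bf Lemma 4.} {\it Given $\epsilon>0$, let $k$ be close enough to $1$ and then $a$ small enough. Within factors $1\pm\epsilon$,}
\begin{equation}
\sigma_{esc}=\frac{\Delta}{\sum w_j},\qquad S=\frac{\Delta^2}{2\sum w_j^2}.
\label{global}
\end{equation}
{\it This remains true if the $x$ axis is stretched by a factor $\kappa\in[1/2,2]$.}

{\it Proof.} Let $d(y)=\min(y-\ell,r-y)$. Fix a small $\rho$ and take $1-k\ll\rho$. Where $0\le d\le\rho$, the map $p$ multiplies $d$ by $m_1+O(\rho)$ near $r$ and by $m_2+O(\rho)$ near $\ell$. Where $d\ge\rho$, we have $y\in J$ and $d(p(y))\ge\Delta$. Hence all points with $|x|\le3$ and $d\ge Ca$ lie in the basin, and every backward orbit in $A$ visits $d\ge\rho$.

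Take an escaping trajectory and extend it backwards in $A$. We may assume that its kicks are at most $2\Delta$, since otherwise both lower bounds hold. Stop it when first $d<Ca$, and count time from its last earlier visit to $d\ge\rho$. For (I), $y_1$ is then near $r$ and the later points are near $\ell$. Let $\eta_j$ be the vertical components of the kicks. Then $d(y_1)\ge\Delta-|\eta_0|-O(a)$. Each later step multiplies $d$ as above and lowers it by at most $|\eta_j|+O(a)$. Therefore
\[
\Delta\le\textstyle\sum_jw_j'|\eta_j|+O(a),
\]
where $w_j'$ is formed with $m_i-O(\rho)$. Bounding the sum by $\max|\eta_j|\sum w_j'$, or by the Cauchy-Schwarz inequality, gives the two lower bounds.

Conversely, start at $(\Phi(y_c),y_c)\in A$. For $0\le j\le n$ apply outward vertical kicks of size
\[
(1+\epsilon)\Delta/\textstyle\sum w_i\qquad\text{or}\qquad(1+\epsilon)\Delta w_j/\sum w_i^2 .
\]
For large fixed $n$, linearization along the boundary orbit gives $d\le-c\Delta+O(\Delta^2+a)$ at the end. The stable manifold of the saddle cycle that continues this orbit is disjoint from the basin. As in Lemma 3, it contains graphs at heights $\ell+O(a)$ and $r+O(a)$. Scaling all kicks by a suitable factor in $(0,1)$ makes the trajectory end on one of them, which gives the upper bounds.

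Only vertical components entered these estimates, so the stretch does not affect them. $\square$

For type (II), Eq.~(\ref{global}) gives $S/\sigma_{esc}^2\to5/8$. For type (I) the limit is $R$ times larger, where
\begin{equation}
R=\frac45\,\frac{\left[1+\dfrac{\nu}{(\nu+\beta)(\nu-1)}\right]^2}{1+\dfrac{\nu^2}{(\nu+\beta)^2(\nu^2-1)}}.
\label{R}
\end{equation}
We can now state our main result.

{\bf Theorem 2.} {\it Fix $\nu$ and $\epsilon>0$. Let $f_1$ be a map of type} (I) {\it with an outer tangency, with $1-k$ small enough and then $a$ small enough. There is a nonempty open set of Holmes maps $f_2$ of type} (II) {\it with the following property. After a dilation of $f_2$, and a stretch of the $x$ axis of $f_1$ by a factor within $\epsilon$ of $1$,}
\begin{gather*}
E^{(1)}=E^{(2)},\qquad\sigma_{esc}^{(1)}=\sigma_{esc}^{(2)},\\
\bigl|S^{(1)}/S^{(2)}-R\bigr|<\epsilon,\qquad
\delta_{max}^{(1)}/\delta_{max}^{(2)}\ge\sigma^{-\vartheta}
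\end{gather*}
{\it for some $\vartheta>0$ and all small $\sigma$. The open set contains maps with an outer tangency. For each small value of the Jacobian it also contains a positive measure set of $k$ at which $f_2$ has a Sinai-Ruelle-Bowen (SRB) measure.}

{\it Proof.} As $a\to0$, $E$ tends to $v-v_-$. By Lemma 4, the dilation invariant ratio $\sigma_{esc}/E$ is thus asymptotically proportional to $1-k$ for both types. By Lemma 3 there is a landing parameter $k_*$ of type (II) whose ratio agrees with that of $f_1$ within a factor $1\pm\epsilon'$, where $\epsilon'\ll\epsilon$. Let $f_2$ have $k$ near $k_*$ and $a=a_2$ small.

Stretching by $\kappa$ multiplies $E^{(1)}$ by $\sqrt\kappa$. It changes $\sigma_{esc}^{(1)}$ continuously, since it only changes the norm on the kicks, and it preserves Eq.~(\ref{global}). So some $\kappa=1+O(\epsilon')$ makes the two ratios equal, and a dilation then matches both $E$ and $\sigma_{esc}$. Equation (\ref{global}) gives the ratio of the energies.

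These linear changes do not affect exponents. Theorem 1 gives $\delta_{max}^{(1)}\ge c_a\sigma^{\gamma_1}$ with a fixed $\gamma_1<1$, and $\delta_{max}^{(2)}\le C_a\sigma^{\gamma_2}$ with $\gamma_2\to1$ as $a_2\to0$. Choose $a_2$ so small that $\gamma_2>\gamma_1$, and take $0<\vartheta<\gamma_2-\gamma_1$.

Lemma 3 supplies the tangencies. The SRB measures come from the theorem of Wang and Young \cite{WY}. It concerns embeddings with bounded distortion of the Jacobian that are $C^3$ close to a family $(F_k(X,Y),0)$. It yields SRB measures for a positive measure set of $k$ near $k_*$ if three conditions hold at $k_*$: the map $F_k(\cdot,0)$ is Misiurewicz, its critical values move transversally to the continuations of their itineraries, and $\partial_YF_k\ne0$ at the critical points. With $(X,Y)=(y,ax)$ we have $F_k=p(X)+Y$ and a constant Jacobian. The first condition holds because $p$ has negative Schwarzian derivative and both nondegenerate critical points land on the repelling origin. The second is the simplicity of the root $k_*$, and the third is immediate. $\square$

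For $\nu=\beta$, Lemma 3 and Theorem 2 prove the opposition between asymmetric and symmetric Holmes attractors observed in \cite{KG}, with $R\approx1.32$. The limits of $S/\sigma_{esc}^2$ are $0.826\ldots$ and $0.625$. The values reported in \cite{KG}, farther from the crises, correspond to $0.89$ and $0.59$.

The effect becomes arbitrarily strong when the two maps come from different families. As $\nu\to1$, $\beta$ stays bounded and Eq.~(\ref{R}) gives $R\sim8/[5(\nu-1)]$. Lemma 3 provides a map $f_1$ for every $\nu$, so {\it both $S^{(1)}/S^{(2)}$ and $\delta_{max}^{(1)}/\delta_{max}^{(2)}$ are unbounded at equal size and threshold.}

Nor is the effect confined to the parameters of Lemma 3. For $\nu=4$, where $R=4/3$, an affine change brings $f$ to the form $(X,Y)\mapsto(1-\alpha X^2+Y,aX)$, with $\alpha=2k(2k-1+a)$. Fix $\chi<\ln2$. Benedicks and Carleson \cite{BC} proved the following for each small $a$ and a positive measure set of $\alpha$, lying in a fixed compact interval that can be taken arbitrarily close to 2 (see \cite{ACF}, Sec.~3, for a summary). The closure of $W^u(P)$ is a transitive attractor. The leaf through $P$ contains a point near $X=0$ at which the tangent vector shrinks like $(Ca)^n$, while the vector $(0,1)$ grows at least like $e^{\chi n}$. The image of this point is an outer tangency of rate $\chi$ in our sense. These attractors carry SRB measures \cite{BY}. Theorem 2 therefore applies to pairs in which both maps have SRB measures, each chosen from a positive measure set of parameters.

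We return to the scaling exponent. Let $\chi_{max}=\lim n^{-1}\ln\max_B\|Df^n\|$, and let $D_L=1/\gamma(\chi_{max})$ be the Lyapunov dimension of $A$. Theorem 1(a) gives, at every parameter covered here,
\begin{equation}
\liminf_{\sigma\to0}\frac{\ln\delta_{max}}{\ln\sigma}\ge\frac1{D_L}.
\label{DL}
\end{equation}
By Eq.~(\ref{exact}), the limit exists and equality holds at the Holmes parameters $k(a)$, with
\[
D_L=1+\frac{\ln\lambda_0}{\ln(\lambda_0/a)}.
\]
Now let $\mu$ be any ergodic invariant measure on this attractor. If it sits at the origin, $D_1(\mu)=0$. Otherwise, integrating the logarithm of Eq.~(\ref{G}) shows that its largest Lyapunov exponent is less than $\ln\lambda_0$. Since $D_1(\mu)$ is at most the Kaplan-Yorke dimension of $\mu$ \cite{Dim}, we obtain $D_1(\mu)<D_L$. The exponent is thus strictly smaller than $1/D_1$, whichever ergodic measure is used. Neither the law of \cite{SOY} nor the lower bound suggested in \cite{KG} holds in general. Equation (\ref{DL}) is a sharp replacement for the latter.

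Our results require small $a$, and we do not claim that they cover the particular values simulated in \cite{KG}. At the parameters $k(a)$ we have not excluded sinks within $A$; this concerns Eq.~(\ref{exact}) and the limit $R\to\infty$, but not the Benedicks-Carleson example. Whether the exponent equals $1/D_1$ for almost every chaotic parameter remains open.

For experiments, the size, the threshold and the deformation of an attractor cannot be used to rank escape energies, since the resulting order can be wrong by any factor. Likewise, a dimension inferred from the scaling of $\delta_{max}$ can be that of a single periodic orbit and exceed the information dimension.

\begin{thebibliography}{99}
\bibitem{note} In \cite{KG} the size of the symmetric attractor is measured on one half of it. That convention only changes the choice of $k_*$ in the proof of Theorem 2.
\end{thebibliography}

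\end{document}
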